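# Limit theorems for Jacobi random walks from one identity in law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the central limit theorems in Voit's paper [V] on radial random walks on hyperbolic spaces and Jacobi hypergroups. Starting the walk far from the origin shows that an explicit random perturbation of its position has exactly the law of an i.i.d. sum. The theorems then follow from the classical limit theorems and elementary calculus, without Jacobi functions or spherical or Hankel transforms. The proofs cover all the parameters in [V], weaken several hypotheses, and improve the rate $n^{-1/3}$ to $n^{-1/2}$.

## 1. Setting and results

Let $\alpha\ge\beta\ge-\frac12$ with $\alpha>-\frac12$, and put $\rho=\alpha+\beta+1$. Let $Z=U+iV$ be a random point of the upper half of the closed unit disc such that
$$(U^2,\,V^2,\,1-|Z|^2)\sim\operatorname{Dirichlet}\big(\tfrac12,\ \beta+\tfrac12,\ \alpha-\beta\big)$$
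and the sign of $U$ is an independent fair sign. A zero parameter means that the corresponding coordinate vanishes.

The law of $Z$ is the measure $m_{\alpha,\beta}$ of [V]. For $\alpha>\beta>-\frac12$ its density is proportional to $v^{2\beta}(1-u^2-v^2)^{\alpha-\beta-1}$. In all cases $U$ has density proportional to $(1-u^2)^{\alpha-1/2}$ on $(-1,1)$, and
$$\mathbb E\,U^{2j}V^{2l}=\frac{(\frac12)_j\,(\beta+\frac12)_l}{(\alpha+1)_{j+l}},\qquad (x)_j=x(x+1)\cdots(x+j-1).\tag{1}$$

For $s,t\ge0$ and $|z|\le1$ put
$$s\oplus_z t=\operatorname{arcosh}|\cosh s\cosh t+z\sinh s\sinh t|.$$
The *Jacobi convolution* of two laws on $[0,\infty)$ is the law of $A\oplus_Z B$, where $A,B$ have the given laws and $A,B,Z$ are independent.

We use just one fact about this convolution: **it is associative**. This is one of the axioms of the Jacobi hypergroup, in which the problem is posed [FK, K, BH]. For the hyperbolic space $H_k(\mathbb F)$ one has $\alpha=dk/2-1$ and $\beta=d/2-1$ with $d=\dim_{\mathbb R}\mathbb F$, and the fact is simply associativity of convolution on the isometry group.

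Throughout, $X\ge0$ is independent of $Z$, $\mu_j=\mathbb EX^j$, and $0<\mu_2<\infty$. Given $\varepsilon_n>0$, let the law of $S_n$ be the $n$-th Jacobi convolution power of the law of $\varepsilon_nX$. On $H_k(\mathbb F)$, this is the distance from the starting point after $n$ isotropic steps with lengths distributed as $\varepsilon_nX$. Set
$$h(t,z)=\log|\cosh t+z\sinh t|,\qquad m(t)=\mathbb E\,h(t,Z),\qquad \tau_n=\varepsilon_n\sqrt n,$$
$$\sigma_0^2=\frac{\mu_2}{2(\alpha+1)},\qquad a=\frac{\rho}{2(\alpha+1)},\qquad b=\frac{\rho(\alpha+3\beta+2)}{12(\alpha+1)(\alpha+2)}.$$

The principal new result of [V] is contained in Theorem A. We also prove the other limit theorems of that paper. The parameters $\alpha,\beta$ are fixed except in Theorem D.

**Theorem A** (cf. [V, Theorems 1.3, 4.7]). *If $\varepsilon_n\to0$ and $\tau_n\to\infty$, then*
$$\frac{S_n-n\,\mathbb E\,m(\varepsilon_nX)}{\tau_n}\Rightarrow N(0,\sigma_0^2).\tag{2}$$
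*If $\mu_4<\infty$ and $\varepsilon_n=n^{-r}$, then $D_n=S_n-a\mu_2n^{1-2r}$ satisfies:*

1. *$D_n/n^{1/2-r}\Rightarrow N(0,\sigma_0^2)$ for $\frac16<r<\frac12$;*
2. *$D_n/n^{1/3}\Rightarrow N(-b\mu_4,\sigma_0^2)$ for $r=\frac16$;*
3. *$D_n/n^{1-4r}\to-b\mu_4$ in probability for $0<r<\frac16$.*

**Theorem B** (cf. [V, Theorems 1.1, 4.2]). *Let $\varepsilon_n=1$, and let $M$ and $\sigma^2$ be the mean and variance of $h(X,Z)$. Then $\sigma^2>0$ and $(S_n-nM)/\sqrt n\Rightarrow N(0,\sigma^2)$. If $\mu_3<\infty$, the distribution functions converge uniformly at rate $O(n^{-1/2})$.*

**Theorem C** (cf. [V, Theorems 1.2, 4.3]). *If $\tau_n\to0$, in particular if $\varepsilon_n=n^{-r}$ with $r>\frac12$, then $S_n/(\sigma_0\tau_n)$ converges in law to the Rayleigh distribution with density*
$$\frac{x^{2\alpha+1}e^{-x^2/2}}{2^\alpha\Gamma(\alpha+1)},\qquad x\ge0.$$

**Theorem D** (cf. [V, Theorems 1.4, 3.1, 3.3]). *Let $\varepsilon_n=1$, and let $S_n$ and $m=m_n$ be formed with parameters $(\alpha_n,\beta_n)$, where $\alpha_n\to\infty$ and $\beta_n/\alpha_n\to\gamma\in[0,1]$. Put $g_q(t)=\frac12\log(\cosh^2t+q\sinh^2t)$. Then*
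$$\frac{S_n-n\,\mathbb E\,m_n(X)}{\sqrt n}\Rightarrow N\big(0,\operatorname{Var}g_\gamma(X)\big).$$
*The centring may be replaced by $n\,\mathbb E\,g_\gamma(X)$ if $\sqrt n\,(1/\alpha_n+|\beta_n/\alpha_n-\gamma|)\to0$.*

The cases in [V] are $\beta$ fixed, where $\gamma=0$, and $\alpha_n=c\beta_n+\text{const}$, where $\gamma=1/c$. In both, the last condition amounts to $n/\alpha_n^2\to0$. Section 8 records some misprints in the statements of [V].

## 2. Previous work and what is new

The central limit theorem in B is due to Zeuner [Z], with geometric precursors in [KTS, T]. Theorems A and C are due to Voit, for $\varepsilon_n=n^{-r}$ and, in A, for bounded $X$. Voit also states B with rate $n^{-1/3}$ and proves D when $n/\alpha_n\to0$. Grundmann [G] obtained a central limit theorem for growing parameters without a growth restriction, using moment functions. Artykov and Voit [AV] treat higher rank.

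Cai, Shao, Xiao and Zhang [CSXZ] recently used Stein's method to prove the rate $n^{-1/2}$ under a third moment for norms of strongly irreducible proximal matrix products. Their theorem covers the rate in B for real hyperbolic spaces, for example. The classical case $r=\frac12$, treated in [BH, GK], is omitted in [V] and here.

The simplest earlier proof of A that I know is Voit's. It derives uniform estimates for Jacobi functions and moment functions from the Laplace representation [V, 2.5–2.9], treating boundary parameters separately. It then expands a hypergeometric series in two variables and carries out three characteristic-function computations. His proofs of C and D need further limit relations for Jacobi functions, and C also needs the continuity theorem for the Hankel transform.

**What is new** is that all of this is replaced by the three short lemmas of Section 3. The three cases of A become one central limit theorem together with a Taylor expansion of its centring. The proofs also give more than [V]:

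- A needs a fourth moment instead of compact support, and (2) needs only a second moment.
- B has rate $n^{-1/2}$ for all $(\alpha,\beta)$.
- D holds with the explicit centring when $n/\alpha_n^2\to0$.

The underlying ideas have a history. Geometrically, $h$ is a Busemann function, and comparing distance with a horospherical coordinate is a classical device for random matrix products; see [BL]. Limits of shifted hypergroup convolutions are studied in [F, L]. Lemma 2 is a probabilistic form of the product formula for Jacobi functions, and I do not claim it as new. The simplification comes from using it as an identity in law whose perturbation is controlled by a variable *independent* of the walk.

Besides associativity, we use only textbook probability: the i.i.d. central limit and Berry–Esseen theorems, basic facts on weak convergence, and moment determinacy of the gamma law.

## 3. Reduction to an i.i.d. sum

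**Lemma 1.** *For $t\ge0$, $|z|\le1$ and $u=\operatorname{Re}z>-1$,*
$$ut\le h(t,z)\le ut+t^2,\tag{3}$$
$$t-\log\frac2{1+u}\le h(t,z)\le t.\tag{4}$$
*In particular, $|h(t,z)|\le t$.*

*Proof.* For real $t$ put
$$w=\frac{\sinh t+z\cosh t}{\cosh t+z\sinh t}.$$
The denominator is nonzero, and its squared modulus exceeds that of the numerator by $1-|z|^2$. Thus $|w|\le1$. With primes denoting $t$-derivatives,
$$h'=\operatorname{Re}w,\qquad w'=1-w^2,\qquad h(0,z)=0,\qquad w(0)=z.\tag{5}$$
Hence $0\le h''\le2$, which gives (3). For (4), take logarithms in
$$\tfrac{1+u}2e^t\le\cosh t+u\sinh t\le|\cosh t+z\sinh t|\le e^t.\qquad\square$$

From now on, take $Z$ independent of $S_n$ and put
$$T_n=h(S_n,Z),\qquad L=\log\frac2{1+U}.$$
By (4),
$$0\le S_n-T_n\le L,\qquad\text{and $L$ is independent of $S_n$.}\tag{6}$$

**Lemma 2.** *$T_n$ has the law of a sum of $n$ independent copies of $h(\varepsilon_nX,Z)$.*

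*Proof.* Fix $t$ and $z$. As $x\to\infty$,
$$\frac{\cosh(x\oplus_zt)}{\cosh x}=|\cosh t+z\tanh x\sinh t|\longrightarrow e^{h(t,z)}.$$
Since $\cosh y\sim e^y/2$, this gives
$$(x\oplus_zt)-x\longrightarrow h(t,z).\tag{7}$$

Fix $n$, let $(X_j,Z_j)$ be independent copies of $(X,Z)$, and start the walk at $x$:
$$W_0=x,\qquad W_j=W_{j-1}\oplus_{Z_j}(\varepsilon_nX_j).$$
By associativity, $W_n$ has the law of $x\oplus_ZS_n$. Therefore
$$(x\oplus_ZS_n)-x\ \overset{d}{=}\ \sum_{j=1}^n(W_j-W_{j-1}).$$
Let $x\to\infty$. By (7), the left side tends pointwise to $T_n$. By (7) and induction, each $W_j$ tends to infinity and $W_j-W_{j-1}\to h(\varepsilon_nX_j,Z_j)$. The two limits have the same law. $\square$

In the next lemma, the parameters of $Z$ may depend on $n$.

**Lemma 3.** *Put $Y_n=h(\varepsilon_nX,Z)/\varepsilon_n$ and $c_n=n\,\mathbb E\,m(\varepsilon_nX)$. If $Y_n\to Y$ in $L^2$, then*
$$(T_n-c_n)/\tau_n\Rightarrow N(0,\operatorname{Var}Y).$$
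*If also $L/\tau_n\to0$ in probability, the same holds with $S_n$ in place of $T_n$.*

*Proof.* Take independent copies $(Y_n^{(j)},Y^{(j)})$ of $(Y_n,Y)$. By Lemma 2, $(T_n-c_n)/\tau_n$ has the law of $n^{-1/2}\sum_{j\le n}(Y_n^{(j)}-\mathbb EY_n)$. This differs from $n^{-1/2}\sum_{j\le n}(Y^{(j)}-\mathbb EY)$ by a centred variable of variance $\operatorname{Var}(Y_n-Y)\to0$. The classical central limit theorem gives the first claim, and (6) gives the second. $\square$

## 4. Proof of Theorem A

If $\varepsilon_n\to0$, Lemma 1 gives $Y_n\to UX$ pointwise and $|Y_n|\le X$. Thus
$$Y_n\to UX\ \text{ in }L^2,\qquad\operatorname{Var}(UX)=\sigma_0^2.\tag{8}$$
Since $\tau_n\to\infty$, Lemma 3 proves (2).

It remains to expand the centring. By (5), every $t$-derivative of $h$ is the real part of a polynomial in $w$, so it is bounded uniformly in $t$ and $z$. We may therefore differentiate $m$ under the expectation. In particular,
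$$h''=\operatorname{Re}(1-w^2),\qquad h^{(4)}=\operatorname{Re}(-2+8w^2-6w^4),\qquad |m^{(4)}|\le16.$$
From (1),
$$\mathbb E\operatorname{Re}Z^2=\mathbb E(U^2-V^2)=-\frac\beta{\alpha+1},$$
$$\mathbb E\operatorname{Re}Z^4=\mathbb E(U^4-6U^2V^2+V^4)=\frac{\beta(\beta-1)}{(\alpha+1)(\alpha+2)}.$$
Hence $m''(0)=2a$ and
$$m^{(4)}(0)=-2-\frac{8\beta}{\alpha+1}-\frac{6\beta(\beta-1)}{(\alpha+1)(\alpha+2)}=-\frac{2\rho(\alpha+3\beta+2)}{(\alpha+1)(\alpha+2)}=-24b.$$

The function $m$ is even, because $h(-t,z)=h(t,-\bar z)$ and $-\bar Z\overset d=Z$. By Taylor's theorem, $(m(t)-at^2)/t^4$ is bounded on $(0,\infty)$ and tends to $-b$ as $t\to0$. If $\mu_4<\infty$, dominated convergence gives
$$n\,\mathbb E\,m(n^{-r}X)=a\mu_2n^{1-2r}-(b\mu_4+o(1))\,n^{1-4r}.$$
Together with (2), this says
$$D_n=n^{1/2-r}G_n-(b\mu_4+o(1))\,n^{1-4r},\qquad G_n\Rightarrow N(0,\sigma_0^2).$$
The exponent $\frac12-r$ is greater than, equal to, or less than $1-4r$ according as $r>\frac16$, $r=\frac16$, or $r<\frac16$. These are the three assertions. $\square$

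## 5. Proof of Theorem B

Apply Lemma 3 with $Y_n=Y=h(X,Z)$. This gives the convergence. The variance is positive because, when $X>0$ and $U\ne0$, changing the sign of $U$ changes $Y$.

Now let $\mu_3<\infty$, so that $\mathbb E|Y|^3<\infty$. Let $F$ be the distribution function of $N(nM,n\sigma^2)$. It has Lipschitz constant $\kappa=(2\pi n\sigma^2)^{-1/2}$. Lemma 2 and the classical Berry–Esseen theorem give
$$\delta:=\sup_x|\mathbb P(T_n\le x)-F(x)|=O(n^{-1/2}).$$

The event $\{U\ge0\}$ has probability $\frac12$, is independent of $S_n$, and implies $L\le\log2$. By (6), for every $\ell\ge0$,
$$\tfrac12\,\mathbb P(x<S_n\le x+\ell)\le\mathbb P(x-\log2<T_n\le x+\ell)\le2\delta+\kappa(\ell+\log2).$$
Use (6) again and condition on $L$, which is independent of $S_n$:
$$0\le\mathbb P(T_n\le x)-\mathbb P(S_n\le x)\le\mathbb P(x<S_n\le x+L)\le4\delta+2\kappa(\mathbb EL+\log2).$$
The density of $U$ shows that $\mathbb EL<\infty$, since $\alpha>-\frac12$. Therefore
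$$\sup_x|\mathbb P(S_n\le x)-F(x)|\le5\delta+2\kappa(\mathbb EL+\log2)=O(n^{-1/2}).\qquad\square$$

## 6. Proof of Theorem C

By (3) and $\mathbb EU=0$, we have $0\le c_n\le\mu_2\tau_n^2=o(\tau_n)$. Since $\varepsilon_n\to0$, (8) and Lemma 3 give $T_n/(\sigma_0\tau_n)\Rightarrow N(0,1)$.

Put $R_n=S_n/(\sigma_0\tau_n)$. By (3),
$$UR_n\le\frac{T_n}{\sigma_0\tau_n}\le UR_n+\sigma_0\tau_nR_n^2.\tag{9}$$
The first inequality and independence give, for $K>0$,
$$\mathbb P(U>\tfrac12)\,\mathbb P(R_n>2K)\le\mathbb P\big(T_n/(\sigma_0\tau_n)>K\big).$$
So $(R_n)$ is tight, and (9) then shows that $UR_n\Rightarrow N(0,1)$.

Let $R$ be any subsequential limit in law of $R_n$, taken independent of $U$. Then $UR$ is standard normal, so
$$\mathbb EU^{2j}\;\mathbb ER^{2j}=2^j(\tfrac12)_j\qquad(j\ge1).$$
By (1), $\mathbb E(R^2/2)^j=(\alpha+1)_j$. These are the moments of the gamma law of shape $\alpha+1$, and they determine it. Thus every subsequential limit has the stated Rayleigh law. $\square$

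## 7. Proof of Theorem D

We drop the index $n$ from $\alpha$, $\beta$ and $m$. Put $Q=|Z|^2$. By (1),
$$\mathbb EU^2=\frac1{2(\alpha+1)},\qquad\mathbb EQ=\frac{\beta+1}{\alpha+1},\qquad\operatorname{Var}Q=\frac{\mathbb EQ\,(1-\mathbb EQ)}{\alpha+2}.$$
So $Z\to i\sqrt\gamma$ and $L\to\log2$ in probability. Since $|h(X,Z)|\le X$, we get $h(X,Z)\to h(X,i\sqrt\gamma)=g_\gamma(X)$ in $L^2$. Lemma 3 gives the limit theorem.

To change the centring, it suffices to show that for $\alpha\ge1$,
$$\sup_{t\ge0}|m(t)-g_\gamma(t)|\le\frac2\alpha+\frac12\Big|\frac\beta\alpha-\gamma\Big|.\tag{10}$$
Write
$$h(t,Z)=g_Q(t)+\tfrac12\log(1+\eta),\qquad\eta=\frac{2U\tanh t}{1+Q\tanh^2t}.$$
As $Q\ge U^2$, we have $|\eta|\le2|U|/(1+U^2)$, and hence
$$1-\eta^2\ge\Big(\frac{1-U^2}{1+U^2}\Big)^2\ge(1-U^2)^4.$$
Averaging over the sign of $U$ gives
$$|m(t)-\mathbb Eg_Q(t)|=-\tfrac14\mathbb E\log(1-\eta^2)\le\mathbb E\frac{U^2}{1-U^2}=\frac1{2\alpha-1}.$$
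The first two $q$-derivatives of $g_q(t)$ are at most $\frac12$ in absolute value for $q\in[0,1]$. Expanding about $q=\mathbb EQ$ gives
$$|\mathbb Eg_Q(t)-g_\gamma(t)|\le\tfrac14\operatorname{Var}Q+\tfrac12|\mathbb EQ-\gamma|.$$
Since $\operatorname{Var}Q\le1/(4\alpha)$ and $|\mathbb EQ-\beta/\alpha|\le1/\alpha$, these two bounds prove (10). $\square$

## 8. Comparison with the printed statements

These remarks refer to the arXiv version of [V].

1. Theorem 1.3(2) prints $N(-M,\cdot)$, where its constant $M$ should equal $-b\mu_4$. The correct mean is $-b\mu_4$, as in Theorem 4.7 there.
2. Proposition 2.2 and Theorem 3.3 print $\cosh^2t-c^{-1}\sinh^2t$. The sign should be $+$, in agreement with the expression $|\cosh t+ic^{-1/2}\sinh t|$ in the proof there. The limiting variance in Theorem D is zero when $X$ is constant.
3. For $\alpha=\beta$, the probability measure $m_{\alpha,\alpha}$ lives on $|z|=1$, rather than at radius $0$ as printed.
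4. Corollary 2.9 asserts, in our notation, that $\mathbb Ee^{i\lambda h(t,Z)}-e^{i\lambda t}=O(\lambda^2+|\lambda|^3)$. This would force $m(t)=t$, whereas $m(t)\le t^2$ by (3). The valid bound $|\lambda|\,\mathbb EL$ follows from (4). It suffices for the weak limits in [V], but not for the rate computation as written there. Section 5 establishes the rate independently.
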